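\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Trees with the fewest homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sidorenko proved that, among trees of a given order, the star has the most
homomorphisms into any graph $H$. We study the trees with the fewest. For
connected $H$, neither bipartite nor regular, we show that the large
minimizers are long paths with fixed trees at the two ends, that these can be
computed from $H$, and that, for suitable $H$, they contain any prescribed tree.
Csikv\'ari and Lin asked for which $H$ the path is always a minimizer. We prove
that this is decidable when $H$ has no bipartite component, and that in general
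it is equivalent to deciding exponential Diophantine inequalities.
\end{abstract}

\section{Introduction}
In 1994, extending an inequality of London~\cite{lon} and Hoffman~\cite{hof},
Sidorenko~\cite{sid} proved that for every graph $H$ the number $\hom(T,H)$ of
homomorphisms from a tree $T$ of order $n$ into $H$ is largest when $T$ is a
star. The obvious candidate for the minimum is the path $P_n$. Indeed, when it is
the target that ranges over trees, Csikv\'ari~\cite{csik} and Bollob\'as and
Tyomkyn~\cite{bt} showed by means of the KC-transformation that the path has the
fewest closed walks and the fewest walks. However, Leontovich~\cite{leo} had
found a target $H$ for which a tree of order $7$ has fewer homomorphisms than
$P_7$.

Csikv\'ari and Lin~\cite{cl} proved a dual of the theorem of Bollob\'as and
Tyomkyn, and asked for a characterization of the graphs $H$ such that
\[\hom(P_n,H)\le \hom(T,H)\]
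for every $n$ and every tree $T$ of order $n$, or at least for all large $n$.
Engbers and Galvin~\cite{eg} also raised this question. Galvin, Marmorino,
McMillon, Nir and Redlich~\cite{gmmnr} called $H$ {\em Hoffman--London} if the
inequality holds for all $n$. They used the KC-transformation to give a
sufficient condition, and found the minimizing trees for all targets on at most
three vertices. In the other direction, Galvin, McMillon, Nir and
Redlich~\cite{gmnr} gave a target for which the path is beaten for all large
$n$. For general $H$ the minimization problem has remained open.

In this paper we solve it for all targets without a bipartite component. Unless
all trees tie, the minimizers of large order consist of a path with a fixed tree
at each end. The pairs of trees that occur depend only on $H$ and the parity of
$n$, and there is an algorithm to list them (Theorem~\ref{thm:dumb}). In
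particular, the Hoffman--London property is decidable for such targets. No short
list of candidates serves all $H$, since the minimizers can be forced to contain
any given tree (Theorem~\ref{thm:univ}).

\vspace{5pt}
Bipartite targets turn out to be very different. Their minimizers may have
arbitrarily many long bare paths, and the lengths of these paths can carry
arithmetic information. Using this, we prove that recognizing Hoffman--London
graphs is algorithmically equivalent to deciding inequalities between
exponential expressions in several integer variables (Theorem~\ref{thm:equiv}).
Thus any effective answer to the question of Csikv\'ari and Lin would solve all
purely exponential Diophantine equations.

\section{Further notation and terminology}
A target $H$ may have loops, each adding one to the degree, but it has no
multiple edges or isolated vertices. Trees have at least two vertices, $n$
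denotes the order of the tree at hand, and $\ell(T)$ is the number of leaves of
$T$. A tree is {\em $H$-minimal} if it minimizes $\hom(\,\cdot\,,H)$ among trees
of its order. A {\em segment} is a path whose interior vertices have degree two
and whose endvertices do not. A tree with at most $B$ leaves has fewer than $2B$
segments. A {\em leg} is a pendant path.

The {\em charge} of a vertex $v$ is $q(v)=2-d(v)$. Our trees come with a proper
colouring in black and white, and $\overline T$ is $T$ with the colours
interchanged. If there are $\Delta$ more black vertices than white ones, then
the black charges add up to $1+\Delta$ and the white ones to $1-\Delta$.

A {\em system} $K$ consists of disjoint finite sets $X$ and $Y$, a probability
distribution $\mu$ on $X\times Y$ with positive marginals, both denoted by $\pi$,
and a positive function $\psi$ on $X\cup Y$. Put $\mu(y,x)=\mu(x,y)$ and
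$P(x,y)=\mu(x,y)/\pi(x)$. Running the stationary Markov chain with transition
matrix $P$ along a tree $T$ gives a random map $\xi$, sending black vertices to
$X$ and white ones to $Y$, with
\begin{equation}\label{eq:chain}
\Pr(\xi=\varphi)=\prod_{uv\in E(T)}\mu(\varphi_u,\varphi_v)
\prod_{v}\pi(\varphi_v)^{1-d(v)}.
\end{equation}
Set
\[Z_K(T)=\E\prod_v\psi(\xi_v)^{q(v)}.\]
Write $\rho(K)$ for the second singular value of the $X\times Y$ matrix with
entries $\mu(x,y)/\sqrt{\pi(x)\pi(y)}$, taken to be $0$ if there is none. The
first singular value is $1$. Call $K$ {\em rational} if $\mu$ and $\psi$ are
rational, and {\em symmetric} if $Y$ is a copy of $X$ and $\mu$, $\psi$ are
invariant under swapping the copies. The product of two systems, obtained by
multiplying the distributions and the functions, satisfies
\[Z_{K\times K'}=Z_KZ_{K'},\qquad \rho(K\times K')=\max\{\rho(K),\rho(K')\}.\]

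For an integer $N\ge4$, let $L_N$ be the symmetric system with $X=\{1,N\}$, $\mu$
uniform and $\psi(x)=x$. Then $\rho(L_N)=0$ and
$Z_{L_N}(T)=\prod_v(1+N^{q(v)})/2$, so
\begin{equation}\label{eq:L}
(N/4)^{\ell(T)}\le Z_{L_N}(T)\le N^{\ell(T)}.
\end{equation}

The next two lemmas let us pass between graphs and systems. The Markov chain in
the first is the one used in~\cite{cl}.

\begin{lemma}\label{lem:tosys}
Let $H$ be connected, with largest eigenvalue $\lambda$. There is a system $K$
with $\rho(K)<1$ and $\psi\ge1$ such that
\[\hom(T,H)=\lambda^{n-1}\bigl(Z_K(T)+Z_K(\overline T)\bigr)\]
if $H$ is bipartite, while otherwise $K$ is symmetric and
$\hom(T,H)=\lambda^{n-1}Z_K(T)$.
\end{lemma}

\textbf{Proof.} Let $X$ and $Y$ be the two sides of $H$ in the first case, and
two copies of $V(H)$ in the second. Let $A$ be the adjacency matrix and $f$ its
positive eigenvector, normalized so that $\sum_Xf^2=\sum_Yf^2=1$. Put
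$\mu(x,y)=A_{xy}f(x)f(y)/\lambda$ and $\psi=1/f$. Then $\pi=f^2$, and by
\eqref{eq:chain} every homomorphism $\varphi$ respecting the colours has
probability $\lambda^{1-n}\prod_vf(\varphi_v)^{q(v)}$. This gives the formulae,
and $\rho(K)<1$ by the Perron--Frobenius theorem. \qed

\begin{lemma}\label{lem:tograph}
Given finitely many rational systems $K_i$ and positive rationals
$w_i,\theta_i$, one can construct a bipartite graph $H$ such that, for some
constants $c,\Lambda>0$ and all $T$,
\[\hom(T,H)=c\Lambda^n\sum_iw_i\theta_i^{n-1}
\bigl(Z_{K_i}(T)+Z_{K_i}(\overline T)\bigr).\]
If $K$ is rational and symmetric, $\rho(K)<1$ and $\mu(x,x)>0$ for some $x$, then
there is a connected graph $H$ with a loop such that
$\hom(T,H)=c\Lambda^nZ_K(T)$.
\end{lemma}

\textbf{Proof.} In each system put $a=\pi\psi^2$ and
$W(x,y)=\mu(x,y)/\bigl(\pi(x)\psi(x)\pi(y)\psi(y)\bigr)$, so that
\[Z(T)=\sum_\varphi\prod_va(\varphi_v)\prod_{uv}W(\varphi_u,\varphi_v).\]
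Choose a rational $\eta>0$ and integers $D,N\ge1$, common to all the systems,
such that each $D\eta\theta_iW(x,y)$ is an integer in $[0,D]$ and each $Na(x)$ is
a multiple of $D$. Replace each state $x$ of $K_i$ by a class of $Na(x)$
vertices, numbered from $0$. Join vertex $k$ of the class of $x$ to vertex $k'$
of the class of $y$ if the residue of $k+k'$ modulo $D$ is less than
$D\eta\theta_iW(x,y)$. Each pair of classes is then biregular, so $T$ has
$N^n(\eta\theta_i)^{n-1}(Z_{K_i}(T)+Z_{K_i}(\overline T))$ homomorphisms into
this graph. Take a disjoint union with multiplicities proportional to the $w_i$.

For the second statement identify $X$ with $Y$, carry out the same construction,
and keep a component containing a loop. Counting the edges between classes shows
that this component contains the same proportion of every class. Hence it
receives a fixed proportion of the homomorphisms. \qed

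\section{Cluster structure}
We need to let segments become infinitely long. A {\em limit tree} is obtained
from a coloured tree by replacing some of its segments, possibly none, by
{\em links}. The edges and interior vertices of such a segment are deleted, and
each of its endvertices receives a {\em port}. Ports count towards the degree, so
charges are unchanged. The components that remain are the {\em clusters}. A
cluster with $p$ ports has total charge $2-p$. A cluster with one port is an
{\em end}, and is rooted at the vertex carrying the port. For a cluster $C$ and a
limit tree $T$, put
\[z_K(C)=\E\prod_{v\in C}\psi(\xi_v)^{q(v)},\qquad Z_K(T)=\prod_Cz_K(C),\]
where the chain is run on $C$ alone. The bounds \eqref{eq:L} remain valid. To
{\em cut} a segment is to replace it by a link.

\begin{lemma}\label{lem:cut}
Let $T$ be a limit tree with at most $B$ leaves, and let $T'$ be obtained by
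cutting some segments of length at least $m$. Then $Z_K(T)=O(1)$ and
$Z_K(T)-Z_K(T')=O(\rho(K)^m)$, with constants computable from $K$ and $B$.
\end{lemma}

\textbf{Proof.} Write $Z_K(T)$ as a sum over the states of the fewer than $2B$
vertices of degree other than two. Such a vertex $v$ in state $x$ contributes the
factor $\pi(x)\psi(x)^{q(v)}$. A segment of length $k$ between states $x$ and $y$
contributes $P^k(x,y)/\pi(y)$, which differs from $1$ by at most
$\rho(K)^k/\min\pi$. A link contributes $1$. \qed

\vspace{5pt}
Define
\[\kappa(K)=\frac12\sum_{x\in X\cup Y}\pi(x)
\bigl(\log (P\psi)(x)-(P\log\psi)(x)\bigr)\ge0.\]
The following is a version for clusters of the entropy bound of Csikv\'ari and
Lin~\cite[Section 3]{cl}.

\begin{lemma}\label{lem:jensen}
Suppose that $\psi\ge1$. Let $C$ be a cluster with at most two ports, in which
$\ell$ leaves have a neighbour that is not a leaf. Then
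$\sqrt{z_K(C)z_K(\overline C)}\ge e^{\kappa(K)\ell}$.
\end{lemma}

\textbf{Proof.} Average over the states of these $\ell$ leaves first, and then
apply Jensen's inequality. Writing $v'$ for the neighbour of a leaf $v$, we get
\[\log z_K(C)\ge\sum_{v\in C}q(v)\,\E\log\psi(\xi_v)
+\sum_{v}\E\bigl(\log P\psi-P\log\psi\bigr)(\xi_{v'}),\]
where the second sum is over the $\ell$ leaves. Now average over the two
colourings. The second sum becomes $\kappa(K)\ell$, and the first becomes the
total charge of $C$ times a non-negative constant. \qed

\vspace{5pt}
Call a connected graph {\em flat} if it is regular, or bipartite with constant
degree on each side. If the system of Lemma~\ref{lem:tosys} has $\kappa=0$, then
$f$ is constant on every neighbourhood. It is then constant on $X$ and on $Y$,
and $Af=\lambda f$ shows that $H$ is flat.

A flat graph is Hoffman--London. For regular graphs all trees of a given order
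tie. If $H$ is bipartite with $e$ edges and degrees $a$ and $a'$, then a tree
with colour classes of sizes $b$ and $w$ has
$e(a^{b-1}a'^{\,w-1}+a^{w-1}a'^{\,b-1})$ homomorphisms, and this is least when
$|b-w|\le1$.

\begin{corollary}\label{cor:leaves}
If some component of $H$ is not flat, then there is a number $B$, computable from
$H$, such that $\hom(T,H)>\hom(P_n,H)$ whenever $\ell(T)>B$.
\end{corollary}

\textbf{Proof.} We may discard the flat components. Let $\lambda$ be the largest
eigenvalue of what is left, and let $\kappa>0$ belong to a component attaining
it. For $n\ge3$, Lemmas~\ref{lem:tosys} and~\ref{lem:jensen} give
$\hom(T,H)\ge\lambda^{n-1}e^{\kappa\ell(T)}$, whereas
$\hom(P_n,H)\le|H|\lambda^{n-1}$. \qed

\section{Dumbbells}
Given rooted trees $R$ and $R'$, the {\em dumbbell} $D_n(R,R')$ is the tree of
order $n$ obtained by joining their roots by a path. Write $h_R(x)$ for the number
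of homomorphisms from $R$ to $H$ that send the root to $x$.

\begin{theorem}\label{thm:dumb}
Suppose that no component of $H$ is bipartite and some component is not regular.
Then there are an integer $n_0$ and finite sets $\mathcal R_0,\mathcal R_1$ of
pairs of rooted trees such that, for $n\ge n_0$, the $H$-minimal trees of order
$n$ are precisely the dumbbells $D_n(R,R')$ with
$(R,R')\in\mathcal R_{n\bmod2}$. There is an algorithm that computes $n_0$,
$\mathcal R_0$ and $\mathcal R_1$ from $H$.

The same holds for even $n$ if $H$ is connected, bipartite and not flat.
\end{theorem}

\begin{corollary}\label{cor:decide}
For graphs $H$ without a bipartite component, the set of $n$ for which $P_n$ is
$H$-minimal is eventually periodic with period two, and can be computed from $H$.
In particular, it is decidable whether such a graph is Hoffman--London.
\end{corollary}

\textbf{Proof of Theorem \ref{thm:dumb}.} Discard the regular components, and take
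$B$ from Corollary~\ref{cor:leaves}. We first find $M$ such that no large
$H$-minimal tree has two segments of length at least $M$. All implied constants
below are computable from $H$.

Let $T$ have at most $B$ leaves and two such segments. Cutting them leaves two
ends $R,R'$ and a cluster $Q$ with two ports. The total charge of $Q$ is zero and
a vertex of $Q$ carrying a port has negative charge, so $Q$ contains a leaf.

\vspace{5pt}
\textbf{Case 1.} No component is bipartite. Let $\lambda$ be the largest
eigenvalue of $H$, and let $K_1,K_2,\dots$ be the systems of the components
attaining it. Choose $\gamma<1$ exceeding every $\rho(K_i)$, and exceeding
$\lambda'/\lambda$ for the largest eigenvalue $\lambda'$ of each other component.
Since $n>M$, Lemma~\ref{lem:cut} gives
\begin{align*}
\lambda^{1-n}\hom(T,H)&=\sum_iz_{K_i}(R)\,z_{K_i}(Q)\,z_{K_i}(R')+O(\gamma^M),\\
\lambda^{1-n}\hom(D_n(R,R'),H)&=\sum_iz_{K_i}(R)\,z_{K_i}(R')+O(\gamma^M).
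\end{align*}
By Lemma~\ref{lem:jensen} we have $z_{K_i}(R),z_{K_i}(R')\ge1$ and
$z_{K_i}(Q)\ge e^{\kappa(K_i)}>1$. Hence the dumbbell beats $T$ if $M$ is large
enough.

\vspace{5pt}
\textbf{Case 2.} $H$ is connected and bipartite, and $n$ is even. Let $z$,
$\kappa$ and $\rho$ refer to its system. We may assume that
$z(R)z(\overline R)\le z(R')z(\overline{R'})$. By Lemmas~\ref{lem:cut}
and~\ref{lem:jensen} and the AM--GM inequality,
\[\lambda^{1-n}\hom(T,H)\ge2e^{\kappa}z(R)z(\overline R)-O(\rho^M).\]
Obtain $R^-$ from $R$ by shortening each segment longer than $M+1$ to length $M$
or $M+1$, preserving its parity. If $n\ge10B(M+1)$, then the two roots in
$D_n(R^-,R^-)$ are at distance at least $M$. Since $n$ is even, they have
opposite colours. Therefore
\[\lambda^{1-n}\hom(D_n(R^-,R^-),H)=2z(R)z(\overline R)+O(\rho^M).\]
As $z(R)z(\overline R)\ge1$ and $\kappa>0$, the tree $T$ is again beaten if $M$ is
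large enough.

\vspace{5pt}
In either case, every large $H$-minimal tree is a dumbbell $D_n(R,R')$ with
$|R|,|R'|\le2BM$. It remains to compare these finitely many families, which we do
by diagonalizing, as in~\cite{gmnr}. We have
\begin{equation}\label{eq:dumb}
\hom(D_n(R,R'),H)=h_R^{\top}A^{\,n+1-|R|-|R'|}h_{R'}.
\end{equation}
For $n>4BM$ of a fixed parity this equals $\sum_jc_j\lambda_j^n$, where
$\lambda_1>\lambda_2>\dots>0$ are the absolute values of the non-zero eigenvalues
of $A$, and the $c_j$ are computable real algebraic numbers. The difference of two
such sums is either identically zero or, from a computable point on, has the sign
of its first non-zero coefficient. So $\mathcal R_{n\bmod2}$ consists of the pairs
for which $(c_1,c_2,\dots)$ is lexicographically least. \qed

\vspace{5pt}
When $H$ is connected and not bipartite, the theorem and \eqref{eq:dumb} yield
\[\min_{|T|=n}\hom(T,H)=(\zeta^2+o(1))\lambda^{n-1},\qquad
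\zeta=\min_R\lambda^{1-|R|}\langle f,h_R\rangle.\]
Here $f$ is the positive unit eigenvector, and the minimum over all rooted trees
is attained.

\section{The ends of a dumbbell}
In the examples of \cite{leo, gmnr} the path is beaten by a tree with three
leaves. We now show that the rooted trees in Theorem~\ref{thm:dumb} can be as
complicated as we like.

\begin{theorem}\label{thm:univ}
For every tree $F$ there is a connected non-bipartite graph $H$ such that every
sufficiently large $H$-minimal tree contains $F$.
\end{theorem}

Our tool is a weighted form of the spherically symmetric targets of
\cite{leo, cl, gmnr}. As there, and in the work of Kopparty and
Rossman~\cite{kr}, one compares exponents of a large parameter.

Let $T$ be a limit tree with at least one link. If deleting an edge of a cluster
leaves a piece with no port, then this piece, rooted at its vertex on the deleted
edge, is a {\em branch} of $T$. An end is also a branch, and so is an
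{\em extended end}, obtained by attaching a path to the root of an end and moving
the root to the far end of that path. We think of the added path as a part of the
link, disjoint from all other branches, and we colour it properly.

Fix $j\ge1$, and let $X$ and $Y$ be copies of the set of {\em levels}
$\{0,\dots,j\}$. Assign an integer {\em reward} $\beta(x)$ to each state $x$ below
level $j$. To {\em place} a branch of height less than $j$ is to give each of its
vertices at depth $k$ the state of level $j-1-k$ on the side given by its colour.
The reward of the branch is the sum of the rewards of these states. Let
$\val(T)\ge0$ be the largest total reward of a family, possibly empty, of disjoint
branches of height less than $j$.

\begin{lemma}\label{lem:ladder}
Given $j$, $\beta$ and $B$, there are rational systems $K_N$ with $\psi\ge1$ and
$\rho(K_N)\to0$ such that the following hold as $N\to\infty$, for limit trees with
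at least one link.

(i) For each $T$ with at most $B$ leaves, $Z_{K_N}(T)=O(N^{\val(T)})$.

(ii) For each $B'$ there is $c>0$ such that $Z_{K_N}(T)\ge cN^{\val(T)}$,
uniformly over all $T$ with at most $B'$ leaves.

If the rewards depend only on the level, then $K_N$ is symmetric, with
$\mu(j,j)>0$.
\end{lemma}

We call these systems {\em ladders}.

\vspace{5pt}
\textbf{Proof.} Set $\alpha=0$ on level $j$, and $\alpha(x)=\beta(x)+\alpha(x^+)$
below it, where $x^+$ is the state one level above $x$ on the other side. Fix an
integer $D>2B\max|\alpha|$ and put $\varepsilon_i=N^{-D(j-i)}$. Let $\mu$ be
proportional to $\varepsilon_i$ on the two pairs of states with levels $i$ and
$i+1$, to $1$ on the pair $(j,j)$, and to $0$ elsewhere. For $x$ of level $i$ put
$\psi(x)=N^{\alpha(x)}/\varepsilon_i\ge1$, and note that
$\pi(x)\asymp\varepsilon_i$. In the matrix defining $\rho(K_N)$ all entries but one
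tend to zero, so $\rho(K_N)\to0$.

The charge of a vertex in a branch is one minus its number of children. Hence for
a placed branch the sum $\sum_vq(v)\alpha(\varphi_v)$ telescopes to its reward.

Let $C$ be a cluster and $\varphi$ a map on $C$ of positive probability. Write
$h(v)$ for the level of $\varphi_v$, and $o(v)$ for the number of ports at $v$
plus the number of neighbours of $v$ on level $h(v)+1$. By \eqref{eq:chain}, up to
factors bounded in terms of $C$, the contribution of $\varphi$ to $z(C)$ is
\begin{equation}\label{eq:term}
\prod_vN^{q(v)\alpha(\varphi_v)}\varepsilon_{h(v)}^{\,o(v)-1}
=N^{\sum_vq(v)\alpha(\varphi_v)-D(x_0+\dots+x_{j-1})},
\end{equation}
where $x_i=\sum_{h(v)\le i}(o(v)-1)$. Call an edge or a port leaving a set of
vertices an {\em exit} of that set. For $i<j$, each component of
$\{v:h(v)\le i\}$ contributes to $x_i$ its number of exits minus one. Since $C$
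has a port, $x_i\ge0$.

If some $x_i$ is positive and $T$ has at most $B$ leaves, then the exponent in
\eqref{eq:term} is negative, as $\sum|q(v)|<2B$. Suppose that all $x_i$ vanish.
Then every component of $\{v:h(v)<j\}$ has a single exit, so it is a branch. Levels
decrease away from its root: if a child $u$ of $v$ had $h(u)>h(v)$, then the
component of $\{h\le h(v)\}$ containing $v$ would have the exit $vu$ and another
one in the direction of the root. Thus these components are placed branches, after
extension in the case of an end, and the exponent in \eqref{eq:term} is their
total reward. This proves (i).

For (ii), place an optimal family of branches and consider each cluster in turn.
An end that lies inside one of the branches has at most $B'j$ vertices, and the
single term \eqref{eq:term} gives the required bound. In any other cluster the
branches cover a set $S$ of at most $B'j$ vertices, and the rest is a subtree. Run
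the chain on this subtree first. At most $3B'$ of its vertices have non-zero
charge or a neighbour in $S$, and with probability $1-o(1)$ they are all on level
$j$. Given this, $S$ takes the prescribed states with probability
$\asymp N^{-D|S|}$. In that event $\prod\psi(\xi_v)^{q(v)}=N^{D|S|+b}$, by the same
telescoping, where $b$ is the reward of these branches. \qed

\vspace{5pt}
For a rooted tree $R$ of height $h$, call the set of vertices at depth $h-i$ its
{\em $i$th layer}, and let $n_i(R)$ be the size of this layer. Put $n_i(R)=1$ for
$i>h$, so that extending an end does not change these numbers.

\vspace{5pt}
\textbf{Proof of Theorem \ref{thm:univ}.} Choose $k\ge2$ such that $F$ lies in the
complete $k$-ary tree of height $k$. Call a rooted tree of height $h\ge1$
{\em good} if $n_0=1$ and $n_1=c_h$, where $c_h=1+k(h-1)$. Let $R_0$ be a vertex
and $R_1$ an edge, and let the children of the root of $R_h$ carry one copy of
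$R_{h-1}$ and $k$ copies of $R_{h-2}$. Each $R_h$ with $h\ge1$ is good. Let $T_0$
consist of two copies of $R_{2k}$ joined by a link. Its branches of height at most
$2k$ are copies of $R_0,\dots,R_{2k}$.

For $1\le h\le2k$ we use ladders with $j=h+1$ and $B=\ell(T_0)$, whose reward
$\beta_i$ on level $i$ is zero unless specified. The first has $\beta_0=1$ and
$\beta_h=-1$. If $h\ge2$, there are two more, with
\[\beta_0=c_h+1,\qquad\beta_1=\pm1,\qquad\beta_h=-(c_h+1)\mp c_h.\]
A branch of height $h$ has the rewards $n_0-1$ and $(c_h+1)(n_0-1)\pm(n_1-c_h)$,
while lower branches of $T_0$ have no positive reward. So $\val(T_0)=0$ for all
these ladders. On the other hand, a limit tree with a branch of height between $1$
and $2k$ that is not good has $\val\ge1$ for one of them.

Let $K$ be the product of $L_8$ and all these ladders, with a common large $N$. By
Lemma~\ref{lem:ladder}(i), $Z_K(T_0)<C_0$ for a constant $C_0$ independent of $N$.
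Lemma~\ref{lem:tograph} turns $K$ into a connected graph $H$ with a loop. Comparing
with $D_n(R_{2k},R_{2k})$, we see that every large $H$-minimal tree $T$ has
$Z_K(T)<C_0$. By \eqref{eq:L} and Lemma~\ref{lem:jensen},
$Z_K(T)\ge2^{\ell(T)}$, so $T$ has at most $B'=\log_2C_0$ leaves. For large $n$,
cutting its longest segment gives a limit tree $T'$ with $Z_K(T')<C_0+1$. Since
$B'$ does not depend on $N$, Lemma~\ref{lem:ladder}(ii) shows that, if $N$ was
chosen large enough, all branches of $T'$ of height between $1$ and $2k$ are good.

Consider a branch of $T'$ of height $h$, where $2\le h\le2k$. Its root has exactly
one child of height $h-1$, and therefore $c_h-c_{h-1}=k$ children of height $h-2$.
In particular the root is not on a link, so the branch lies in $T$. As $T'$ has
branches of every height, $T$ contains the complete $k$-ary tree of height $k$.
\qed

\section{Combs}
In this section we prepare for bipartite targets. Fix $r\ge6$. Call a vector
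$m=(m_0,\dots,m_r)$ of positive integers {\em admissible} if $m_0$ and $m_r$ are
odd and the other entries are even, and write $m_*=\min m_i$ and $|m|=\sum m_i$.
To build the {\em comb} $T(m)$, take black vertices $p_0,p_{r+1}$ and white
vertices $p_1,\dots,p_r$, and join $p_i$ to $p_{i+1}$ by a path of length $m_i$.
Attach one leaf to each of $p_1,\dots,p_r$. Attach $r-3$ leaves and a leg of length
two to $p_0$, and two leaves and a leg of length three to $p_{r+1}$. Thus
$q(p_0)=3-r$, $q(p_{r+1})=-2$, and the other $p_i$ have charge $-1$. The comb has
$2r+1$ leaves and total black charge $2$.

Let $\X$ be the set of limit trees with at least one link, at most $2r+1$ leaves
and total black charge $2$. Two of its members are $T^*$, the comb with every
$m_i=\infty$, and $P^*$, which consists of two black vertices joined by a link. The
latter is the limit of the paths of odd order. Our first aim is to separate these
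two from all the others.

We shall use {\em Ising systems} with correlation $\gamma\in(0,1)$. Here $X$ and
$Y$ are copies of $\{-1,1\}$ and $\mu(x,y)=(1+\gamma xy)/4$, so that $\rho=\gamma$.
The chain multiplies a uniform sign at the root by independent signs of mean
$\gamma$ along the edges. Hence, within a cluster,
\begin{equation}\label{eq:ising}
\E\,\xi_u\xi_v=\gamma^{d(u,v)},\qquad\text{and}\qquad
\E\prod_{v\in S}\xi_v\ge0\quad\text{for every }S.
\end{equation}

\begin{lemma}\label{lem:sep}
Let $0<\nu<1$. For every $T\in\X\setminus\{T^*,P^*\}$ there is a rational system $K$
with $\rho(K)<\nu$ and $Z_K(T)>\max\{Z_K(T^*),Z_K(P^*)\}$. There is also a rational
system $K_0$ with $\rho(K_0)<\nu$ and $Z_{K_0}(T^*)<Z_{K_0}(P^*)$.
\end{lemma}

\textbf{Proof.} Call a function on $\{T,T^*,P^*\}$ a {\em test} if it is a limit of
functions $c\log Z_K$, where $c>0$ and $K$ is rational with $\rho(K)<\nu$. Taking
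products of systems shows that positive combinations of tests are tests. We need a
test which is strictly largest at $T$. By \eqref{eq:L}, the function $\ell$ is a
test, and by Lemma~\ref{lem:ladder} so is $\val$ for any rewards.

Give each end the colour of its $0$th layer. Let $e_\bullet$ and $e_\circ$ be the
sums of $n_0$ over the black and the white ends. Let $s$ exceed the order of every
cluster of the three limit trees, and take $j=s+1$. A placed branch has its root on
level $s$, and it reaches level $0$ only if it is an extended end. Give rewards only
to black states of even level and white states of odd level. With $\beta_0=1$ as
the only non-zero reward, we find that $e_\bullet$ is a test. Next take
$\beta_0=2s$, $\beta_s=-s$ and $\beta_i=\pm1$ for a single $i$ with $0<i<s$. Then
only branches reaching level $0$ have a positive reward, and we obtain the tests
\begin{equation}\label{eq:profile}
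\sum_{\text{black ends }C}\bigl(2s\,n_0(C)-s\pm n_i(C)\bigr).
\end{equation}
The same holds with the colours reversed. The pair $(e_\bullet,e_\circ)$ equals
$(2,0)$ at $P^*$ and $(1,1)$ at $T^*$. In particular, the test $e_\bullet$ provides
$K_0$.

Note that $T$ has at least three leaves and at least two ends. If
$e_\bullet(T)\ge2$, use the test $2re_\bullet+\ell$, and if $e_\circ(T)\ge2$, use
$e_\circ$. So we may assume that $T$ has exactly one end of each colour, both with
$n_0=1$. From now on it suffices to find a test which is larger at $T$ than at
$T^*$, since adding a large multiple of $e_\circ$ disposes of $P^*$.

By \eqref{eq:profile}, we may assume that the ends of $T$ have the same layer sizes
as those of $T^*$. These are $(1,r-2,1,1,\dots)$ for the black end and
$(1,1,3,1,1,\dots)$ for the white one. The $i$th layer has total charge
$n_i-n_{i-1}$, where $n_{-1}=0$. Hence the two ends contain at least $r+1$ leaves,
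and their black charge is $2-r$. The other clusters therefore have black charge $r$
and contain at least $r$ black leaves. Since $\ell(T)\le2r+1$, there are no further
leaves. It follows that, in the ends, a vertex of negative charge occurs only in a
layer of negative charge, so the ends are exactly those of $T^*$. It follows also
that the other clusters contain no white leaf and no black vertex of negative
charge. As there are only two ends, each of these clusters has two ports, and so
contains a leaf.

Take an Ising system with rational $\gamma<\nu$, and with $\psi(x)=1+x/2$ on $X$ and
$\psi=1$ on $Y$. By \eqref{eq:ising}, one of the other clusters has $z=1$ if it
contains one leaf, and $z>1$ if it contains more. So we may assume that each
contains exactly one. Such a cluster is a white vertex with two ports and a leg of
odd length $k$. Finally, change $\psi$ on $Y$ to $\psi(y)=(1-y/2)^{-1}$. The cluster
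now has $z=1-\gamma^k/4$, which is strictly increasing in $k$. Since $T\ne T^*$,
some leg has $k>1$, so $Z(T)>Z(T^*)$. \qed

\vspace{5pt}
The next system makes the teeth of a comb repel each other.

\begin{lemma}\label{lem:repel}
For rational $0<\nu\le1/2$ there are a rational system $J$ with $\rho(J)=\nu$ and a
constant $c>0$ such that $Z_J(T^*)>Z_J(P^*)$ and
\[Z_J(T(m))\ge Z_J(T^*)+c\,\nu^{m_*}\]
for every admissible $m$.
\end{lemma}

\textbf{Proof.} Take the Ising system with correlation $\nu$ and $\psi(x)=1-x/2$ on
both sides. If $p_i$ has degree $d$ and state $x$, then together with its legs it
contributes
\[g_i(x)=\psi(x)^{2-d}\prod(1-\nu^kx/2),\]
where $k$ runs over the lengths of its at most $d-1$ legs. Since $d\ge3$, we have
$g_i(1)/g_i(-1)\ge3^{d-2}(3/5)^{d-1}>1$. So $g_i(x)=a_i(1+b_ix)$ with $a_i,b_i>0$.
Expand $\E\prod_ig_i(\xi_{p_i})$ and apply \eqref{eq:ising}. The constant term is
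$Z(T^*)$, every term is non-negative, and the pair $p_i,p_{i+1}$ gives a positive
multiple of $\nu^{m_i}$. To ensure that $Z_J(T^*)>Z_J(P^*)$, multiply by $L_N$ with
$N$ large. This factor is the same for $T^*$ and for all combs. \qed

\vspace{5pt}
Finally, we make a comb multiply matrices.

\begin{lemma}\label{lem:encode}
Let $\Gamma(m)=u^\top S_0^{m_0}S_1^{m_1}\cdots S_r^{m_r}v$, where the $S_i$ are
symmetric rational $d\times d$ matrices and $u,v$ are rational vectors. One can
construct a symmetric rational system $K_\Gamma$ with $\rho(K_\Gamma)<1$, and
positive rationals $c_1,c_2,c_3$ and $\eta<1$, such that
\[Z_{K_\Gamma}(P_n)=c_1\qquad\text{and}\qquad
Z_{K_\Gamma}(T(m))=c_2+c_3\,\eta^{|m|}\,\Gamma(m)\]
for all $n$ and all admissible $m$.
\end{lemma}

\textbf{Proof.} Let $\Omega$ be the set of all $\omega=(\omega_0,\dots,\omega_r)$
with $\omega_i\in\{-1,1\}^d$. For small $\eta$, the numbers
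\[|\Omega|^{-1}\Bigl(1+\eta\sum_i\omega_i^\top S_i\omega_i'\Bigr)\]
are the positive transition probabilities of a symmetric chain on $\Omega$. Its
transition operator fixes the constants, sends the linear function $x^\top\omega_i$
to $(\eta S_ix)^\top\omega_i$, and kills all multilinear monomials of degree at
least two.

The states of $K_\Gamma$ are the pairs $(\omega,a)$ with $a\in\{1,\dots,5\}$, and
$\psi(\omega,a)=a$. The first coordinate follows the chain above. Given these
coordinates, $a$ is chosen independently at each vertex from a distribution
$\pi_\omega$. The generalized Vandermonde matrix $(a^q)$, with
$q\in\{1,0,-1,-2,3-r\}$, is non-singular. So for a small rational $\delta>0$ we can
choose $\pi_\omega$, positive and rational, such that the ratio of
$\sum_a\pi_\omega(a)a^q$ to $\frac15\sum_aa^q$ equals $1$ for $q=0,1$, and equals
\[1+\delta\,u^\top\omega_0,\qquad
1+\delta\sum_{i=1}^r\omega_{i-1}^\top\omega_i,\qquad
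1+\delta\,v^\top\omega_r\]
for $q=3-r$, $q=-1$ and $q=-2$ respectively.

Leaves and vertices of degree two now contribute constant factors, which settles the
case of $P_n$. In a comb, the three displayed factors belong to $p_0$, to each of
$p_1,\dots,p_r$, and to $p_{r+1}$. Evaluate the expectation from $p_{r+1}$ back to
$p_0$. Modulo monomials of degree at least two, multiplication by the middle factor
fixes the constants and sends $x^\top\omega_i$ to
$x^\top(\omega_i+\delta\omega_{i-1}+\delta\omega_{i+1})$, where terms with an index
out of range are omitted. The linear part starts with index $r$, and contributes at
$p_0$ only with index $0$. Hence each of the $r$ multiplications has to lower the
index, and the expectation is $1+\delta^{r+2}\eta^{|m|}\Gamma(m)$. \qed

\section{The problem of Csikv\'ari and Lin}
By {\em exponential positivity} we mean the following decision problem. We are given
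a symmetric rational matrix $S$ and a polynomial $Q$, with rational coefficients, in
the entries of $k$ matrices of the same size. We are asked whether
\[Q(S^{x_1},\dots,S^{x_k})\ge0\qquad\text{for all positive integers }x_1,\dots,x_k.\]

\begin{theorem}\label{thm:equiv}
Recognizing Hoffman--London graphs is equivalent to exponential positivity. More
precisely, from an instance of either problem one can compute finitely many
instances of the other, such that the answer to the given instance is yes if and only
if it is yes for all of them. The graphs produced in this way are bipartite.
\end{theorem}

\begin{corollary}\label{cor:dioph}
An algorithm that recognizes bipartite Hoffman--London graphs would decide, for
arbitrary integers $c_j$ and $a_{ji}$, whether the equation
\[\sum_jc_j\,a_{j1}^{x_1}a_{j2}^{x_2}\cdots a_{jk}^{x_k}=0\]
has a solution in positive integers.
\end{corollary}

For the corollary take $S$ diagonal, square the left-hand side and subtract $1/2$.
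The decidability of such equations is a long-standing question in number theory,
where the general results rest on the ineffective Subspace Theorem; see Dong and
Shafrir~\cite[Section 1.1]{ds}. Measuring a decision problem against a Diophantine
one is in the spirit of Ouaknine and Worrell~\cite{ow}.

\vspace{5pt}
\textbf{Proof of Theorem \ref{thm:equiv}.} Suppose first that we are given $H$. If
all its components are flat, the answer is yes. Otherwise, by
Corollary~\ref{cor:leaves}, we need only consider the subdivisions of finitely many
trees. If the $k$ edges of one of these are replaced by paths of lengths
$x_1,\dots,x_k$, then the number of homomorphisms is a polynomial in the entries of
$A^{x_1},\dots,A^{x_k}$. So is the number
$\mathbf 1^\top A^{x_1}\cdots A^{x_k}\mathbf 1$ for the path of the same order. Their
difference is an instance of exponential positivity.

For the converse, let $g(x)=Q(S^{x_1},\dots,S^{x_k})$. We proceed in four steps.

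\vspace{5pt}
\textbf{Step 1. A normal form.} If $\Pi$ is the orthogonal projection onto the kernel
of $S$, then $\Pi$ is rational and $S^x=(S+\Pi)^x-\Pi$ for $x\ge1$. So we may assume
that $S$ is invertible. On $\mathbb Z^{k+1}$ define
\[G(x,x')=\bigl(1+2^{x'}g(x)\bigr)^2+\sum_{i=1}^k(4k)^{-x_i}-\frac12.\]
If $g(x)\ge0$ or some $x_i\le0$, then $G>0$. Otherwise we can choose $x'$ with
$2/3\le-2^{x'}g(x)\le4/3$, and then $G\le1/9+1/4-1/2<0$. Thus we have to decide
whether $G\ge0$ at all integer points.

Adding dummy variables, regard $G$ as a function on $\mathbb Z^r$ with $r\ge6$.
Consider the functions $u^\top S_1^{x_1}\cdots S_r^{x_r}v$ with rational data, where
the $S_i$ are symmetric, invertible and commute. Direct sums and tensor products show
that they form an algebra, so $G$ is one of them. Put $S_0=(S_1\cdots S_r)^{-1}$. For
each $e\in\{0,1\}^r$, the function
\[\Gamma(m)=G(m_1-m_0+e_1,\dots,m_r-m_0+e_r)\]
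has the form required by Lemma~\ref{lem:encode}, and is unchanged when the same number
is added to every $m_i$. As $e$ and the admissible vector $m$ vary, the argument of $G$
covers $\mathbb Z^r$. It is therefore enough to construct, for each of these $2^r$
functions $\Gamma$, a bipartite graph that is Hoffman--London if and only if
$\Gamma(m)\ge0$ for all admissible $m$.

\vspace{5pt}
\textbf{Step 2. The systems.} Take $K_\Gamma$ and $\eta$ from Lemma~\ref{lem:encode}.
By Lemma~\ref{lem:cut} and the invariance of $\Gamma$, we have $Z_{K_\Gamma}(P^*)=c_1$
and $Z_{K_\Gamma}(T^*)=c_2$. Fix a rational $\nu$ with $0<\nu<\min\{1/2,\eta^{r+1}\}$.
Take $K_0$ from Lemma~\ref{lem:sep}, take $J$ and $c$ from Lemma~\ref{lem:repel}, and
put
\[a=\frac{Z_J(T^*)-Z_J(P^*)}{Z_{K_0}(P^*)-Z_{K_0}(T^*)}>0.\]
Since $\rho(K_0)<\nu$, there is an $M$ such that
\begin{equation}\label{eq:M}
2a\,|Z_{K_0}(T(m))-Z_{K_0}(T^*)|\le\frac c2\,\nu^{m_*}\qquad\text{whenever }m_*\ge M.
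\end{equation}
Let $U$ be the set of combs with $M\le m_i\le\infty$ for all $i$, and let
$\X'=\X\setminus(U\cup\{P^*\})$.

The members of $\X$ have finitely many shapes, and the length of each segment ranges
over the odd or the even positive integers together with $\infty$. In the resulting
topology $\X'$ is compact, and $Z_K$ is continuous whenever $\rho(K)<1$. So
Lemma~\ref{lem:sep} gives rational systems $K_1,\dots,K_p$ with $\rho(K_i)<\nu$, and
$0<\varepsilon<1$, such that the functions
\[f_i=Z_{K_i}/\max\{Z_{K_i}(T^*),Z_{K_i}(P^*)\}\]
satisfy $\max_if_i>1+2\varepsilon$ on $\X'$. Such a list can be found by exhaustive
search. Indeed, by Lemma~\ref{lem:cut} it suffices to verify the inequality, with a
computable margin $O(\nu^{M'})$, on the finitely many members of $\X'$ whose finite
segments are shorter than some $M'\ge M$, and a valid list passes this check when $M'$
is large. Likewise $K_0$ can be found by search. All remaining constants are
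computable directly.

Add $L=L_N$ with $N=4^{2r+3}$ to the list. By \eqref{eq:L}, its function $f_i$ is
bounded away from zero on all trees, and is at least $4$ on trees with more than $2r+1$
leaves. Also,
\begin{equation}\label{eq:gap}
Z_L(T)\ge Z_L(P_n)+1\qquad\text{if $T$ is not a path.}
\end{equation}
From now on, colour each tree so that the excess $\Delta$ of black vertices is
non-negative. Then
\begin{equation}\label{eq:far}
\max_if_i(T)\ge1+\varepsilon\qquad
\text{if $n$ is large, $\Delta=1$, $T\notin U$ and $T\ne P_n$.}
\end{equation}
If $\ell(T)>2r+1$ we have just seen this. Otherwise cutting the longest segment of $T$
gives a member of $\X'$, and Lemma~\ref{lem:cut} applies.

\vspace{5pt}
\textbf{Step 3. A tie between $T^*$ and $P^*$.} Let $s$ be a large integer, let $t$ be
an integer that is large in terms of $s$, and let $0\le y\le2as^2$. Define
\begin{align*}
\Phi&=Z_{K_\Gamma}+\sum_{i\ge1}f_i^{\,s}+s^2Z_J+yZ_{K_0},\\
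\Psi(T)&=Z_L(T)+t^{\Delta-1}\Phi(T)+t^{-\Delta-1}\Phi(\overline T),
\end{align*}
where $\Delta=1$ for $T^*$ and $P^*$. Constants implied by $O(\cdot)$ do not depend on
$s$, $t$, $y$ or the tree, while those implied by $O_s(\cdot)$ may depend on $s$. We have
\[\Psi(T^*)-\Psi(P^*)=(as^2-y)\bigl(Z_{K_0}(P^*)-Z_{K_0}(T^*)\bigr)+O(1)+O_s(t^{-2}).\]
The left-hand side is an affine function of $y$ with rational coefficients. It is
positive at $y=0$ and negative at $y=2as^2$, so we may fix a rational $y>0$ with
$\Psi(T^*)=\Psi(P^*)$. Note that $\Psi(P^*)=O(s^2)$. All systems other than $K_\Gamma$
have $\rho\le\nu$, and $Z_{K_\Gamma}$ is constant on paths. Hence
\begin{equation}\label{eq:path}
\Psi(P_n)=\Psi(P^*)+O_s(\nu^n)\qquad\text{for odd }n.
\end{equation}

We claim that there is an $n_0$ such that $\Psi(T)>\Psi(P_n)$ for every tree $T\ne P_n$
of order $n\ge n_0$, except possibly for combs $T(m)$ with $\Gamma(m)<0$.

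\vspace{5pt}
\textbf{Case 1.} $n$ is even. Then $\Psi(P_n)=Z_L(P_n)+O_s(1/t)$ and
$\Psi(T)\ge Z_L(T)$, so the claim follows from \eqref{eq:gap}.

\vspace{5pt}
\textbf{Case 2.} $n$ is odd and $\Delta\ge3$. Then $\Psi(T)\ge t^2\Phi(T)$, and $\Phi$ is
bounded below by a positive constant depending only on $s$. So $\Psi(T)$ exceeds
$\Psi(P_n)=O(s^2)$.

\vspace{5pt}
\textbf{Case 3.} $\Delta=1$ and $T\notin U$. By \eqref{eq:far} we have
$\Psi(T)\ge(1+\varepsilon)^s$, which again exceeds $O(s^2)$.

\vspace{5pt}
\textbf{Case 4.} $T=T(m)\in U$. Since $f_i(T^*)\le1$, convexity of the $s$th power and
Lemma~\ref{lem:cut} give $f_i(T)^s\ge f_i(T^*)^s-O(s)\nu^{m_*}$. Combining this with
Lemma~\ref{lem:repel}, Lemma~\ref{lem:encode} and \eqref{eq:M}, we obtain
\begin{equation}\label{eq:near}
\Psi(T)-\Psi(T^*)\ge\Bigl(\frac{cs^2}2-O(s)-O_s(t^{-2})\Bigr)\nu^{m_*}
+(1+t^{-2})c_3\eta^{|m|}\Gamma(m).
\end{equation}
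The coefficient of $\nu^{m_*}$ is at least $1$, and $m_*\le n/2$. If $\Gamma(m)\ge0$, the
claim now follows from \eqref{eq:path}.

\vspace{5pt}
\textbf{Step 4. The graph.} Choose an integer $w$ with $w\nu^{n-1}>\Psi(P_n)$ for all
$n\le n_0$, and put
\[\Psi'(T)=\Psi(T)+w\nu^{n-1}Z_L(T).\]
Multiplying $\psi$ by $t$ on $X$ changes $Z_K(T)+Z_K(\overline T)$ into
$t^{1+\Delta}Z_K(T)+t^{1-\Delta}Z_K(\overline T)$. So Lemma~\ref{lem:tograph} produces a
bipartite graph $H$ for which $\hom(T,H)$ is $\Psi'(T)$ times a positive factor depending
only on $n$.

If $\Gamma(m)\ge0$ for all admissible $m$, then $H$ is Hoffman--London. For $n\ge n_0$
this follows from the claim and \eqref{eq:gap}, and for $n<n_0$ from \eqref{eq:gap} and
the choice of $w$. Suppose instead that $\Gamma(m)<0$ for some admissible $m$. Add $2h$ to
every $m_i$, and let $T$ be the resulting comb. By Lemmas~\ref{lem:cut}
and~\ref{lem:encode} and by \eqref{eq:path},
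\[\Psi'(T)-\Psi'(P_n)=(1+t^{-2})c_3\eta^{|m|}\Gamma(m)\,\eta^{2h(r+1)}+O(\nu^{2h})\]
as $h\to\infty$, with all other parameters fixed. Since $\nu<\eta^{r+1}$, this is negative
for large $h$, so $H$ is not Hoffman--London. \qed

\vspace{5pt}
In the last case the path is beaten for infinitely many $n$. Hence
Corollary~\ref{cor:dioph} also holds for the version of the problem in which only large
$n$ are considered. The construction shows, moreover, that Theorem~\ref{thm:dumb} does not
extend to all bipartite targets.

\begin{corollary}
For every $r\ge6$ there is a bipartite graph $H$ such that the $H$-minimal trees of large
odd order $n$ are combs, with $r+1$ segments whose lengths all tend to infinity with $n$.
\end{corollary}

\textbf{Proof.} Carry out Steps 2 and 3 with $\Gamma=0$, but take $y=2as^2$, so that
$\Psi(T^*)<\Psi(P^*)$. Let $H$ correspond to $\Psi$. There are combs of every large odd
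order with $\Psi=\Psi(T^*)+o(1)$. By Cases 2 and 3 and \eqref{eq:path}, trees of odd order
outside $U$ have $\Psi\ge\Psi(P^*)-o(1)$. So the minimal trees lie in $U$, and
\eqref{eq:near} forces $m_*\to\infty$. \qed

\vspace{5pt}
The graphs constructed in this section are disconnected. For a connected bipartite target,
Theorem~\ref{thm:dumb} settles the even orders, but we do not know whether the odd orders
already carry the full difficulty of Theorem~\ref{thm:equiv}.

\end{document}
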